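\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[numbers,compress]{natbib}

\begin{document}

\title{Exact shadows and redshifts of black holes with peculiar velocities in the de Sitter expanding universe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The shadow and redshift of a black hole moving through the de Sitter expanding universe are derived exactly, for arbitrary mass, spin, charge and direction of motion. The co-moving frames of the Kerr-Newman-de Sitter geometry are classified and found to be labelled by a peculiar momentum. The conserved quantities of their observers are explicit polynomials which do not contain the mass. For a Schwarzschild black hole this gives short closed formulas, whose small-mass, longitudinal limit is the result of Cot\u aescu. These formulas can be inverted. The shadow radius and the extreme redshifts of its rim at two epochs give the mass, the Hubble constant and the peculiar velocity, while one epoch is not enough. The same quantities are fixed uniquely by the shadow radius alone, if it is known on any interval of proper time.
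\end{abstract}

\section{Introduction}

The redshift of a distant black hole and the size of its shadow both depend on the cosmic expansion and on the peculiar velocity. Cot\u aescu \cite{C1} calculated them together for a Schwarzschild black hole moving along the line of sight in the de Sitter universe, and later included the electric charge \cite{C2}. His method replaces the light ray by a geodesic of the empty universe and transforms its conserved quantities with a de Sitter isometry. It is an approximation for remote observers, since the mass enters only through the critical impact parameter. The general redshift is available only as computer output.

Exact shadows are known in other settings. Perlick, Tsupko and Bisnovatyi-Kogan \cite{PTB} treated the co-moving observers of McVittie, for which the black hole has no peculiar velocity. Li, Guo and Chen \cite{LGC} added the spin, with co-moving observers defined in a large-distance approximation. Radially moving observers were studied in Refs.~\cite{Bak,SCS,CZ}. In the exterior region the shadow of a rotating black hole is known \cite{GPL}, and aberration gives it for any prescribed local velocity \cite{Gr}. These works do not say which observers are co-moving when the black hole itself moves. The difficulty is that the exact metric has neither translations nor boosts.

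The inverse problem has been studied using the non-circular outline of a rotating black hole \cite{MPO,Hi}. A Schwarzschild shadow is a circle for every observer, so that a single outline does not identify any parameter \cite{MPO}. The drift of its radius was estimated in Ref.~\cite{FGM}, neglecting the peculiar velocity. A different route to the Hubble constant uses the redshifts of orbiting emitters \cite{MHN,Vil}.

Here we solve the problem of Ref.~\cite{C1} without approximations, and then its inverse. We use the fact that the missing isometries survive as conformal maps of future infinity, which is conformally flat for any mass and spin \cite{ABK,MPS}. A flat metric on this boundary determines a cosmic time, by the Lorentzian version of a construction of Graham and Lee \cite{GL}. Moving a black hole by a conformal map of the boundary is an idea familiar from anti-de Sitter space \cite{HI,FGMP}, and boosted coordinates for the Schwarzschild-de Sitter metric appear in Refs.~\cite{HoT,EPS}. To our knowledge the conserved quantities (\ref{epsl})-(\ref{K}), the resulting exact solution for a moving black hole, and the two inversion results are new.

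In the second section we classify the co-moving frames, and in the third we put the known rays of the shadow rim in a form that is regular at the cosmological horizon. The fourth section gives the conserved quantities of the co-moving observers. The shadow and redshift are obtained in the fifth section, where they are compared with those of Ref.~\cite{C1}. The sixth section separates the expansion from the peculiar motion. Two calculations are placed in the appendices.

We set $c=G=1$ and denote by $H=\sqrt{\Lambda/3}>0$ the Hubble constant, called $\omega_H$ in Ref.~\cite{C1}.

\section{Co-moving frames}

A black hole with mass, spin and charge parameters $M>0$, $a$ and $Q$ has the line element
\begin{equation}\label{g}
ds^2=\frac{\Delta}{\rho^2}\Big(dt-\frac{a\sin^2\theta}{\Xi}d\phi\Big)^2
-\frac{\Delta_\theta\sin^2\theta}{\rho^2}\Big(a\,dt-\frac{r^2+a^2}{\Xi}d\phi\Big)^2
-\frac{\rho^2dr^2}{\Delta}-\frac{\rho^2d\theta^2}{\Delta_\theta},
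\end{equation}
where $\rho^2=r^2+a^2\cos^2\theta$, $\Xi=1+H^2a^2$, $\Delta_\theta=1+H^2a^2\cos^2\theta$ and
\begin{equation}
\Delta(r)=(r^2+a^2)(1-H^2r^2)-2Mr+Q^2 .
\end{equation}
We assume that the two largest zeros of $\Delta$, $0<r_b<r_c$, are simple. We work in the union of the exterior region $r_b<r<r_c$, its future cosmological horizon and the expanding region $r>r_c$.

With $y=1/r$, the metric $\bar g=y^2g$ is smooth at future infinity $y=0$, and $\bar g^{yy}=H^2+O(y^2)$. On this boundary it induces $-h$, where
\begin{equation}
h=H^2\Big(dt-\frac{a\sin^2\theta}{\Xi}d\phi\Big)^2+\frac{\Delta_\theta\sin^2\theta}{\Xi^2}d\phi^2+\frac{d\theta^2}{\Delta_\theta}.
\end{equation}
Following Ref.~\cite{HT} we introduce the angles $\Phi=\phi-aH^2t$ and $\Theta$, with
\begin{equation}\label{Theta}
\sin\Theta=\frac{\sin\theta}{\sqrt{\Delta_\theta}},\qquad \cos\Theta=\sqrt{\frac{\Xi}{\Delta_\theta}}\cos\theta,\qquad \frac{d\Theta}{d\theta}=\frac{\sqrt\Xi}{\Delta_\theta}.
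\end{equation}
Let ${\bf X}$ be the vector of length $e^{-Ht}/H$ and polar angles $(\Theta,\Phi)$. Then
\begin{equation}\label{h}
h=\frac{\Delta_\theta}{\Xi}\left(H^2dt^2+d\Theta^2+\sin^2\Theta\,d\Phi^2\right)=\frac{\Delta_\theta}{\Xi}\,\frac{d{\bf X}^2}{{\bf X}^2}.
\end{equation}
The black hole occupies the missing point ${\bf X}=0$, where $t=+\infty$.

By a {\em cosmic time} we mean a function $T$, defined near a connected open part of the boundary, such that
\begin{equation}\label{HJ}
g^{\mu\nu}\partial_\mu T\partial_\nu T=1,\qquad HT=\ln r+\sigma ,
\end{equation}
with $\sigma$ smooth up to $y=0$. In terms of $\sigma$ this equation reads
\begin{equation}
2\bar g^{yy}\partial_y\sigma=y\,\bar g^{\mu\nu}\partial_\mu\sigma\partial_\nu\sigma+\frac{\bar g^{yy}-H^2}{y}.
\end{equation}
Its coefficients are smooth and the boundary is non-characteristic. Hence every boundary value $\sigma_0$ gives a unique solution near the boundary. The lines of $\nabla T$ are time-like geodesics with proper time $T$. The field $\nabla T/y$ is smooth and transverse to the boundary, so these geodesics can be labelled by their end points. Since $e^{-2HT}g=e^{-2\sigma}\bar g$, we obtain
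\begin{equation}
ds^2=dT^2-e^{2HT}\left[e^{-2\sigma_0}h+o(1)\right],\qquad T\to\infty .
\end{equation}
This tends to the spatially flat de Sitter universe precisely when $e^{-2\sigma_0}h$ is flat. In that case we speak of a {\em co-moving frame}, and call the lines of $\nabla T$ its {\em co-moving observers}.

All such frames can be found by the argument behind Liouville's theorem. Write
\begin{equation}\label{sig0}
e^{\sigma_0}=\frac{w}{|{\bf X}|}\sqrt{\frac{\Delta_\theta}{\Xi}},\qquad\mbox{so that}\qquad e^{-2\sigma_0}h=\frac{d{\bf X}^2}{w^2}.
\end{equation}
This metric has the Ricci tensor $\partial_i\partial_jw/w+(\nabla^2w/w-2|\nabla w|^2/w^2)\delta_{ij}$. Its trace-free part vanishes if and only if $w=w_0+2{\bf v}\cdot{\bf X}+w_2{\bf X}^2$ with constant coefficients. The trace then vanishes if and only if ${\bf v}^2=w_0w_2$. For $w_0=0$ the black hole is at infinite distance in the flat metric, and we discard this case. Otherwise $w_0>0$, and a shift of $T$ makes $w_0=1$.

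Thus {\em the co-moving frames which contain the black hole are, up to a shift of the cosmic time, in one-to-one correspondence with the vectors} ${\bf P}\in{\mathbb R}^3$, through
\begin{equation}\label{w}
w=1+2{\bf v}\cdot{\bf X}+{\bf v}^2{\bf X}^2,\qquad {\bf v}=\tfrac12H{\bf P}.
\end{equation}
The Cartesian coordinates of the flat metric are given by the special conformal transformation
\begin{equation}\label{x}
{\bf x}=\frac{{\bf X}+{\bf v}{\bf X}^2}{w},\qquad {\bf X}=w\,({\bf x}-{\bf v}{\bf x}^2),\qquad \frac1w=1-2{\bf v}\cdot{\bf x}+{\bf v}^2{\bf x}^2,
\end{equation}
which satisfies $d{\bf x}^2=d{\bf X}^2/w^2$ and ${\bf X}^2=w{\bf x}^2$. Every ${\bf x}$ other than $0$ and ${\bf v}/{\bf v}^2$ labels one observer. For ${\bf P}=0$ and $a=Q=0$ we recover the Painlev\'e time used in Ref.~\cite{C1}.

\section{Light around black holes}

Consider a future-directed geodesic with momentum $p^\mu=dx^\mu/d\lambda$ and $p^2=\mu^2$, where $\mu=0$ for photons and $\mu=1$ for observers. Put $E=p_t$, $L=-p_\phi$ and
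\begin{equation}
A=(r^2+a^2)E-a\Xi L,\quad B=\frac{\Xi L-aE\sin^2\theta}{\sin\theta},\quad W=\rho^2p^r,\quad Y=\rho^2p^\theta .
\end{equation}
Carter's separation \cite{Car} gives a further constant $K$ such that
\begin{equation}\label{Carter}
A^2-W^2=\Delta\,(K+\mu^2r^2),\qquad B^2+Y^2=\Delta_\theta\,(K-\mu^2a^2\cos^2\theta).
\end{equation}
In the exterior region the components of $p$ in Carter's orthonormal frame are $(A,W)/(\rho\sqrt\Delta)$ and $(Y,B)/(\rho\sqrt{\Delta_\theta})$. A radial boost removes the factor $\sqrt\Delta$ and gives the null components
\begin{equation}\label{null}
p^+=\frac{N}{\rho},\qquad p^-=\frac{K+\mu^2r^2}{\rho N},\qquad p^\perp=\frac{Y+iB}{\rho\sqrt{\Delta_\theta}},\qquad N=A+W .
\end{equation}
They obey $p^+p^--|p^\perp|^2=\mu^2$ and are regular across the future cosmological horizon.

As usual \cite{GPL}, the rim of the shadow consists of the rays which in the past approach a spherical orbit $r=s$, with $r_b<s<r_c$. For these rays the quartic $W^2=A^2-K\Delta$ has a double zero at $s$. If $K=0$ then $B=0$ and $W^2=E^2\rho^4$ has no zero, so we may normalize $K=1$. Since $A>0$ in the exterior region, the two conditions at $s$ give
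\begin{equation}\label{Es}
E=\frac{\Delta'(s)}{4s\sqrt{\Delta(s)}},\qquad A(r)=\sqrt{\Delta(s)}+E\,(r^2-s^2).
\end{equation}
The quartic has leading coefficient $E^2+H^2$, no cubic term, and linear coefficient $2M$. This fixes its remaining quadratic factor, and a ray moving away from $s$ has
\begin{equation}\label{Ws}
W(r)=(r-s)\sqrt{(E^2+H^2)(r+s)^2-M/s}.
\end{equation}
The second of Eqs.~(\ref{Carter}) allows us to write $Y+iB=\sqrt{\Delta_\theta}\,e^{i\psi}$ at the observation event. Comparing $A(r)=\rho^2E-aB\sin\theta$ with Eq.~(\ref{Es}) we find
\begin{equation}\label{rim}
a\sqrt{\Delta_\theta}\,\sin\theta\,\sin\psi=(s^2+a^2\cos^2\theta)E-\sqrt{\Delta(s)} .
\end{equation}

Conversely, every solution $(s,\psi)$ of Eq.~(\ref{rim}) gives a ray of the rim, at any $r>r_b$. Indeed, the radicand in Eq.~(\ref{Ws}) increases with $r$, and it is non-negative at $r_b$ because $W^2=A^2$ there. So there are no turning points. Then $A^2=W^2+\Delta$ shows that $A$ stays positive on $(r_b,r_c]$, with $A>|W|$ for $r<r_c$. For $r>r_c$ we have $W>|A|$. Hence $N>0$ everywhere, and the ray is future-directed and comes from the orbit $r=s$.

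\section{de Sitter isometries and conserved quantities}

The meaning of ${\bf P}$ is seen by setting $M=Q=0$. The space-time is then de Sitter, with conformal coordinates $(\eta,{\bf X})$ and line element $(d\eta^2-d{\bf X}^2)/(H\eta)^2$. The map (\ref{x}) is the boundary value of the isometry
\begin{equation}
{\bf x}=\frac{{\bf X}+{\bf v}({\bf X}^2-\eta^2)}{w_\eta},\quad \frac{e^{-HT}}{H}=\frac{\eta}{w_\eta},\quad w_\eta=1+2{\bf v}\cdot{\bf X}+{\bf v}^2({\bf X}^2-\eta^2).
\end{equation}
It takes the central geodesic ${\bf X}=0$ to a geodesic with ${\bf x}(T)=-{\bf P}e^{-2HT}/(2H)+O(e^{-4HT})$. This is the solution of
\begin{equation}
\frac{d{\bf x}}{dT}=\frac{{\bf P}e^{-2HT}}{\sqrt{1+{\bf P}^2e^{-2HT}}}
\end{equation}
which ends at the origin. Therefore ${\bf P}$ is the conserved peculiar momentum per unit mass, and the peculiar velocity ${\bf V}$ satisfies ${\bf V}/\sqrt{1-{\bf V}^2}={\bf P}e^{-HT}$. The boundary data (\ref{sig0}) and (\ref{w}) contain neither $M$ nor $Q$. We thus take ${\bf P}$ as the definition of the peculiar momentum for any mass. The vector ${\bf x}$ is the co-moving position of the observer relative to the final position of the black hole.

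The observer at ${\bf x}$ has $u_\mu=\partial_\mu T$. The constants $E_o$, $L_o$ and $K_o$ of this geodesic can be evaluated at its end point, where the derivatives of $T$ along the boundary are those of $\sigma_0/H$. At fixed $\Theta$ and $\Phi$ we have $\partial_t=-H{\bf X}\cdot\nabla$, and $\nabla\ln w=2({\bf v}+{\bf v}^2{\bf X})/w$. Using Eqs.~(\ref{x}) we obtain
\begin{equation}\label{epsl}
\varepsilon\equiv1-{\bf X}\cdot\nabla\ln w=1-H\,{\bf P}\cdot{\bf x},\qquad
\boldsymbol\ell\equiv-\frac1H\,{\bf X}\times\nabla\ln w={\bf P}\times{\bf x}.
\end{equation}
With the third axis along the spin, the relation $\Phi=\phi-aH^2t$ gives
\begin{equation}\label{EL}
E_o=\varepsilon+aH^2\ell_3,\qquad L_o=\ell_3 .
\end{equation}
The Carter constant, derived in App.~A, is
\begin{equation}\label{K}
K_o=\boldsymbol\ell^2-2a\varepsilon\ell_3+a^2\left[\varepsilon^2+2H\varepsilon P_3x_3+H^2{\bf P}^2x_3^2\right].
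\end{equation}
These expressions are exact and independent of $M$ and $Q$. In this sense the algebraic method of Ref.~\cite{C1} becomes exact when it is applied to the observer, while the photon is kept on its true geodesic.

The position of the observer at the time $T$ follows by quadratures from Eqs.~(\ref{Carter}) and
\begin{equation}\label{orbit}
\frac{dr}{W_o}=\frac{d\theta}{Y_o}=\frac{dT}{\rho^2},\qquad \lim_{r\to\infty}\frac{e^{HT}}{r}=\frac{1}{|{\bf x}|}\sqrt{\frac{w\Delta_\theta}{\Xi}} .
\end{equation}
The final value of $\theta$ is given by Eq.~(\ref{Theta}), where $\Theta$ is the polar angle of ${\bf x}-{\bf v}{\bf x}^2$, and that of $Y_o$ by Eq.~(\ref{Yinf}). The frame was constructed near infinity, but each world line can be continued to the past. What follows holds along it throughout our region.

\section{Observing light from black holes}

\subsection{Rotating and charged black holes}

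Let $u$ be the four-velocity of the observer, with null components (\ref{null}). The linear map
\begin{equation}
p'^+=\frac{p^+}{u^+},\quad p'^\perp=p^\perp-\frac{p^+}{u^+}u^\perp,\quad
p'^-=u^+p^--2\,{\rm Re}(\bar u^\perp p^\perp)+\frac{p^+}{u^+}|u^\perp|^2
\end{equation}
preserves $p^+p^--|p^\perp|^2$ and gives $u'^\pm=1$, $u'^\perp=0$. It is thus a Lorentz transformation to the observer's rest frame. In that frame a photon of frequency $\nu$ and direction $(\vartheta,\varphi)$ has $k'^+=\nu(1+\cos\vartheta)$ and $k'^\perp=\nu\sin\vartheta\,e^{i\varphi}$. We describe its direction by the stereographic coordinate $Z=k'^\perp/k'^+=\tan(\vartheta/2)e^{i\varphi}$.

Substituting the rays of Sec.~3 we arrive at the main result. {\em For a black hole of peculiar momentum ${\bf P}$, the co-moving observer at ${\bf x}$ records the rim and the frequencies}
\begin{equation}\label{main}
Z=\frac{1}{\rho}\left[\frac{N_o}{N_\gamma}\,e^{i\psi}-\frac{Y_o+iB_o}{\sqrt{\Delta_\theta}}\right],\qquad
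\nu=\frac{N_\gamma}{2N_o}\left(1+|Z|^2\right).
\end{equation}
Here $(s,\psi)$ runs over the solutions of Eq.~(\ref{rim}), and $N_\gamma=A+W$ is given by Eqs.~(\ref{Es}) and (\ref{Ws}). The quantities $N_o$, $Y_o$, $B_o$ are those of the geodesic (\ref{epsl})-(\ref{orbit}).

As in Ref.~\cite{C1} we define the redshift by $1+z=E/\nu$. For a specified emitter one replaces $E$ by the emitted frequency.

\subsection{Shadow and redshift of Schwarzschild black holes}

From now on $a=Q=0$, unless stated otherwise. Then $27H^2M^2<1$, and Eq.~(\ref{rim}) gives $s=3M$ with arbitrary $\psi$. We put $\ell=|\boldsymbol\ell|$ and
\begin{equation}
f=1-\frac{2M}{r}-H^2r^2,\qquad b=\frac1E=\frac{3\sqrt3M}{\sqrt{1-27H^2M^2}},
\end{equation}
\begin{equation}\label{q}
q=\frac{b\,(r-3M)}{3\sqrt3M\,r}\sqrt{1+\frac{6M}{r}},\qquad \dot r^2=\varepsilon^2-f\Big(1+\frac{\ell^2}{r^2}\Big),
\end{equation}
where the dot denotes the derivative with respect to proper time. Note that $q^2=1-b^2f/r^2$. On the outgoing part of the orbit, Eq.~(\ref{orbit}) and the identity $4/w=(1+\varepsilon)^2+H^2\ell^2$ give
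\begin{equation}\label{time}
\ln\left(|{\bf x}|e^{HT}\right)=\ln\frac{2r}{\sqrt{(1+\varepsilon)^2+H^2\ell^2}}-\int_r^\infty\Big(\frac{H}{\dot r(r')}-\frac1{r'}\Big)dr' .
\end{equation}

We now have $N_o=r^2(\varepsilon+\dot r)$ and $N_\gamma=r^2(1+q)/b$. With a suitable origin of the azimuth, Eq.~(\ref{main}) becomes
\begin{equation}\label{circle}
Z=R\,e^{i\psi}-\frac{\ell}{r},\qquad R=\frac{b\,(\varepsilon+\dot r)}{r\,(1+q)},\qquad \frac1{1+z}=\frac br\,\frac{1+|Z|^2}{2R}.
\end{equation}
The shadow is the interior of this circle. Its angular radius is $\alpha=\arctan(\ell/r+R)-\arctan(\ell/r-R)$, so that
\begin{equation}\label{reg}
\cot\alpha=\frac{1+\ell^2/r^2-R^2}{2R},\qquad
\gamma_0\equiv\frac{1+\ell^2/r^2+R^2}{2R}=\sqrt{\frac1{\sin^2\alpha}+\frac{\ell^2}{r^2}} .
\end{equation}
From Eqs.~(\ref{q}) we have
\[
\frac{1+\ell^2/r^2}{R}=\frac{r(\varepsilon-\dot r)(1+q)}{bf},\qquad R=\frac{r(\varepsilon+\dot r)(1-q)}{bf}.
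\]
Subtracting and adding these we obtain the exact shadow and redshift,
\begin{equation}\label{final}
\cot\alpha=\frac{r\,(\varepsilon q-\dot r)}{bf},\qquad
\frac{1}{1+z}=\frac{\varepsilon-q\dot r}{f}-\frac{b\ell}{r^2}\cos\psi ,
\end{equation}
where $\varepsilon=1-H{\bf P}\cdot{\bf x}$ and $\ell=|{\bf P}\times{\bf x}|$. The singularity at $r_c$ is removable, as Eqs.~(\ref{circle}) and (\ref{reg}) show.

A transverse velocity makes the redshift vary around the rim, between the values
\begin{equation}\label{zpm}
1+z_\pm=\frac rb\,\sin^2\alpha\,\Big(\gamma_0\pm\frac\ell r\Big).
\end{equation}
Their product gives a relation from which the velocity has disappeared,
\begin{equation}\label{recip}
r\sin\alpha=b\sqrt{(1+z_+)(1+z_-)} .
\end{equation}
Finally, the function $\Pi=rq/b$ satisfies $r^2/b^2-\Pi^2=f$. Hence the expressions of $\cot\alpha$ and $\gamma_0=r(\varepsilon-q\dot r)/(bf)$ can be inverted as
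\begin{equation}\label{inv}
\varepsilon=\frac rb\,\gamma_0-\Pi\cot\alpha,\qquad \dot r=\Pi\,\gamma_0-\frac rb\cot\alpha .
\end{equation}

\subsection{Limits}

For longitudinal motion, $\ell=0$, Eqs.~(\ref{recip}) and (\ref{inv}) reduce to
\begin{equation}\label{long}
r\sin\alpha=b\,(1+z),\qquad 1+z=\varepsilon+\dot r\cos\alpha .
\end{equation}
In App.~B we verify that their leading terms for $M\to0$ are the formulas of Ref.~\cite{C1}. The first correction is easy to see for ${\bf P}=0$, when $\varepsilon=1$ and $\dot r^2=H^2r^2+2M/r$. Eliminating $r$ gives
\begin{equation}
\frac{z^2}{\cos^2\alpha}=\frac{H^2b^2(1+z)^2}{\sin^2\alpha}+\frac{2M}{b}\,\frac{\sin\alpha}{1+z}.
\end{equation}
The corresponding formulas of Ref.~\cite{C1} give this equation without its last term. That term is of first order in $\alpha$, since $2M/b\simeq 2/(3\sqrt3)$. For small shadows it therefore dominates the second-order finite-size corrections kept in Ref.~\cite{C1}.

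At late times, for any $a$ and $Q$, we have $N_o\sim Hr^3$ and $N_\gamma\sim r^2(E+\sqrt{E^2+H^2})$, while $Y_o$ and $B_o$ stay bounded. Eq.~(\ref{main}) then gives
\begin{equation}
\cot\vartheta\to\frac{\Delta'(s)}{4Hs\sqrt{\Delta(s)}},\qquad \varphi\to\psi .
\end{equation}
The peculiar momentum affects this final shadow only through the final inclination $\theta$ in Eq.~(\ref{rim}). For $a=Q=0$ it gives $\sin\alpha\to3\sqrt3HM$, so the value found in Ref.~\cite{PTB} holds for every peculiar velocity.

\section{Separating the expansion from the motion}

We now regard $M$, $H$ and the orbit as unknown. It is enough to find $M$, $H$, $\varepsilon$, $\ell$ and $r(\tau)$, where $\tau$ is the reading of the observer's clock. Indeed, Eq.~(\ref{time}) then gives the distance $D=|{\bf x}|e^{HT}$ along the orbit. By Eq.~(\ref{epsl}), the component of ${\bf P}e^{-HT}$ along ${\bf x}$ is $(1-\varepsilon)/(HD)$, and its transverse part has length $\ell/D$.

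\subsection{Shadow and redshift at two epochs}

Suppose that the rim carries a known spectral line, emitted by sources at rest on the photon sphere. As $f(3M)=9M^2/b^2$, the measured redshift is $1+\tilde z=(b/3M)(1+z)$. From the shadow radius and the extreme redshifts we form the observables
\begin{equation}
\chi=\frac{\sqrt{(1+\tilde z_+)(1+\tilde z_-)}}{\sin\alpha},\qquad \Gamma=\frac{2+\tilde z_++\tilde z_-}{2\sin^2\alpha}.
\end{equation}
Eqs.~(\ref{zpm}) and (\ref{q}) give
\begin{equation}\label{obs}
\frac{r}{3M}=\chi,\quad \gamma_0=\frac\Gamma\chi,\quad \frac{\ell}{3M}=\frac{\tilde z_+-\tilde z_-}{2\sin^2\alpha},\quad \Pi=(\chi-1)\sqrt{\frac{\chi+2}{3\chi}} .
\end{equation}
In particular $\Pi$ is observable, with no knowledge of $M$ or $H$. The first of Eqs.~(\ref{inv}) becomes
\begin{equation}\label{Hubble}
\Pi\cot\alpha=\sqrt{\tfrac13-9H^2M^2}\;\,\Gamma-\varepsilon .
\end{equation}
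This is an exact Hubble diagram for a single black hole. In the course of time the point $(\Gamma,\Pi\cot\alpha)$ moves on a straight line, whose slope does not depend on the peculiar velocity.

Two epochs with $\Gamma_1\ne\Gamma_2$ give $HM$ and $\varepsilon$ as the slope and intercept of this line. The second of Eqs.~(\ref{inv}) then gives $\dot r$, with its sign, at both epochs. An escaping orbit has at most one turning point, so the arc between the two epochs is determined. The elapsed proper time is
\begin{equation}
\tau_2-\tau_1=3M\int_1^2\frac{d\chi}{\dot r},\qquad
\dot r^2=\varepsilon^2-\Big(1-\frac{2}{3\chi}-9H^2M^2\chi^2\Big)\Big(1+\frac{\ell^2}{9M^2\chi^2}\Big).
\end{equation}
The integral is known, and so $M$ is found. Thus {\em the values of $\alpha$ and $\tilde z_\pm$ at two epochs with $\Gamma_1\neq\Gamma_2$ determine the mass, the Hubble constant and the peculiar velocity.} The function $\Gamma(\tau)$ is analytic and $\Gamma\ge\chi\to\infty$. For a given first epoch, the condition therefore fails only at isolated second epochs.

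One epoch is not enough, even for $HM$. Take an event with $r>r_c$ and $\varepsilon>0$, keep $\alpha$ and $\tilde z_\pm$ fixed, and change $HM$ slightly. Eqs.~(\ref{obs}) and (\ref{inv}) define new values of $\varepsilon$ and $\dot r$ which satisfy
\[
\varepsilon^2-\dot r^2=f(\gamma_0^2-\cot^2\alpha)=f(1+\ell^2/r^2).
\]
They describe an escaping observer with the same data. By Eq.~(\ref{epsl}) this observer is co-moving for a suitable ${\bf P}$.

\subsection{The shadow radius alone}

The assumption about the emitters can be dropped altogether. We consider the co-moving observers with $\varepsilon>0$, that is $H{\bf P}\cdot{\bf x}<1$. These include all those which pass through the exterior region.

The function $r(\tau)$ is analytic for all future times, since it solves an analytic second-order equation. Moreover, $\varepsilon+\dot r$ and $1+q$ are positive for $r>r_b$. By Eqs.~(\ref{circle}) and (\ref{reg}), $\cot\alpha(\tau)$ is analytic as well. Its values on any open interval thus determine it for all later times, and it remains to recover the parameters from its late-time behaviour.

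Let $\zeta=1/(Hr)$, $m=HM$, $\beta=Hb$, $q_0=\sqrt{1+\beta^2}$ and $\kappa=\varepsilon^2+H^2\ell^2-1$. With $F=-\zeta^2f=1-\zeta^2+2m\zeta^3$, Eqs.~(\ref{q}) give
\begin{equation}
\zeta\dot r=1+\tfrac12\kappa\zeta^2+m\zeta^3+O(\zeta^4),\qquad
q=\sqrt{1+\beta^2F}=q_0-\frac{\beta^2\zeta^2}{2q_0}+O(\zeta^3).
\end{equation}
The first of Eqs.~(\ref{final}) reads $\beta\cot\alpha=(\zeta\dot r-\varepsilon q\zeta)/F$, and hence
\begin{equation}
\beta\cot\alpha=1-\varepsilon q_0\zeta+\Big(1+\frac\kappa2\Big)\zeta^2-\Big(m+\varepsilon q_0-\frac{\varepsilon\beta^2}{2q_0}\Big)\zeta^3+O(\zeta^4).
\end{equation}
The equation $\dot\zeta=-H\zeta^2\dot r$ has the solution
\[
\zeta=Ce^{-H\tau}+\tfrac14\kappa C^3e^{-3H\tau}+O(e^{-4H\tau}),
\]
where the constant $C>0$ fixes the position on the orbit. Substituting it we find
\begin{equation}\label{series}
\beta\cot\alpha=1+c_1e^{-H\tau}+c_2e^{-2H\tau}+c_3e^{-3H\tau}+O(e^{-4H\tau}),
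\end{equation}
with
\begin{equation}\label{coef}
c_1=-\varepsilon q_0C,\qquad c_2=\tfrac12(1+\varepsilon^2+H^2\ell^2)C^2,\qquad c_3=\tfrac12c_1c_2-\Big(m+\frac{\varepsilon}{2q_0}\Big)C^3 .
\end{equation}

The limit of $\cot\alpha$ gives $\beta$, and therefore $q_0$ and $m=\beta/(3\sqrt3\,q_0)$. Since $c_1\ne0$, the rate of approach to this limit gives $H$, and so $M$. The coefficients $c_1,c_2,c_3$ are then known. Eliminating $\varepsilon$ from Eqs.~(\ref{coef}) we obtain
\begin{equation}
m\,C^3+\frac{|c_1|}{2q_0^2}\,C^2=\tfrac12c_1c_2-c_3 .
\end{equation}
The left-hand side is strictly increasing for $C>0$, so this equation determines $C$ uniquely. Then
\[
\varepsilon=\frac{|c_1|}{q_0C},\qquad H^2\ell^2=\frac{2c_2}{C^2}-1-\varepsilon^2,
\]
and $C$ fixes $r(\tau)$.

We have proved that {\em for a co-moving observer with $H{\bf P}\cdot{\bf x}<1$, the shadow radius on an arbitrarily short interval of proper time determines uniquely the mass, the Hubble constant, the distance, and the longitudinal and transverse peculiar velocities.}

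\section{Concluding remarks}

A black hole in the de Sitter universe can be given a peculiar momentum without changing its metric, because this momentum labels a choice of flat metric at future infinity. The co-moving observers are then geodesics with the polynomial constants (\ref{epsl})-(\ref{K}). This leads to the exact shadow and redshift (\ref{main}) of any Kerr-Newman black hole with non-degenerate horizons, on both sides of the cosmological horizon. For Schwarzschild black holes the two formulas (\ref{final}) replace the approximate longitudinal results of Ref.~\cite{C1}, and they can be inverted to separate the expansion from the motion.

The expansion considered here is driven by the cosmological constant alone. The cosmic time was constructed near infinity, and neighbouring observers may cross when continued to the past. This does not affect the formulas along each world line. The inversions were proved for $a=Q=0$ and for exact data, and we make no claim about their stability under noise. The drifts involved are far below the present resolution \cite{FGM}.

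\appendix
\section{The Carter constant}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}

We evaluate $K_o=(B_o^2+Y_o^2)/\Delta_\theta+a^2\cos^2\theta$ on the boundary, away from the axis. The result extends to the axis by continuity. Write ${\rm S}=\sin\Theta$, ${\rm C}=\cos\Theta$ and $j=\partial_\Theta\ln w/H$. Then $\boldsymbol\ell^2=j^2+\ell_3^2/{\rm S}^2$ and $\Delta_\theta=\Xi/(1+H^2a^2{\rm S}^2)$. From $Y_o=-\Delta_\theta\partial_\theta\sigma_0/H$ and Eq.~(\ref{EL}) we have
\begin{equation}\label{Yinf}
Y_o=Ha^2\cos\theta\sin\theta-\sqrt\Xi\,j,\qquad B_o\sin\theta=\Delta_\theta(\ell_3-a\varepsilon{\rm S}^2).
\end{equation}
With Eqs.~(\ref{Theta}) these give
\begin{equation}
\frac{Y_o^2}{\Delta_\theta}+a^2\cos^2\theta=j^2+a^2({\rm C}-Hj{\rm S})^2,\qquad \frac{B_o^2}{\Delta_\theta}=\frac{(\ell_3-a\varepsilon{\rm S}^2)^2}{{\rm S}^2},
\end{equation}
and therefore
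\begin{equation}\label{KA}
K_o=\boldsymbol\ell^2-2a\varepsilon\ell_3+a^2\left[\varepsilon^2+({\rm C}-Hj{\rm S})^2-\varepsilon^2{\rm C}^2\right].
\end{equation}
Since $|{\bf X}|\,\partial_3\ln w=(1-\varepsilon){\rm C}-Hj{\rm S}$, the difference of squares factorizes as
\[
({\rm C}-Hj{\rm S})^2-\varepsilon^2{\rm C}^2=\partial_3\ln w\,\big({\bf X}^2\partial_3\ln w+2\varepsilon X_3\big).
\]
Eqs.~(\ref{x}) give $\nabla\ln w=2(\varepsilon{\bf v}+{\bf v}^2{\bf x})$ and ${\bf X}^2\nabla\ln w+2\varepsilon{\bf X}=2{\bf x}$. The product is thus $4x_3(\varepsilon v_3+{\bf v}^2x_3)$, and Eq.~(\ref{KA}) becomes Eq.~(\ref{K}).

\section{The limit of small mass}
\setcounter{equation}{0}\renewcommand{\theequation}{B.\arabic{equation}}

The isometry of Ref.~\cite{C1} describes an observer which, in the co-moving frame of the black hole, is at the distance $d$ when the photon is emitted and recedes with peculiar velocity $V$. Put $\delta=Hd$, $\gamma=(1-V^2)^{-1/2}$ and $p=\gamma V$. Let $\varsigma$ be the inverse scale factor of this frame, equal to one at emission.

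For $M\to0$ the photon obeys $1+Hr=1/\varsigma$. With ${\cal E}=\sqrt{1+p^2\varsigma^2}$, the observer obeys
\begin{equation}
H r\varsigma=\delta+\frac{\gamma-{\cal E}}{p},\qquad \varepsilon={\cal E}+Hrp\varsigma=\gamma+p\delta,\qquad \dot r=p\varsigma+Hr{\cal E}.
\end{equation}
They meet when ${\cal E}-p\varsigma=\varepsilon-p\equiv n$, that is when $2p\varsigma=1/n-n$. At this event $\varepsilon+\dot r=(1+Hr)({\cal E}+p\varsigma)=1/(\varsigma n)$. To leading order in $\alpha$, Eqs.~(\ref{long}) then give
\begin{equation}
\frac1{1+z}=\frac{1-n^2}{2p}=\sqrt{\frac{1-V}{1+V}}\left(1-\delta-\frac{\delta^2}{2}\frac{V}{1-V}\right),
\end{equation}
\begin{equation}
\sin\alpha=\frac{Hb}{(1-\varsigma)n}=\frac{2pHb}{\varepsilon^2-\gamma^2}=\frac{2\sqrt{1-V^2}}{2+\delta V}\,\frac bd .
\end{equation}
These are the leading terms of the redshift and of the observed shadow radius in Ref.~\cite{C1}. For $H\to0$ they become the Doppler and aberration formulas of special relativity.

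\end{document}
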